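\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A converse to the projection method]{A converse to the projection method and a characterisation of Calogero-Moser-Sutherland operators}
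\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For special couplings, Calogero-Moser-Sutherland (CMS) operators are obtained by projecting free motion. We prove a converse that assumes no symmetry, no particular form of the potential and no regularity of the projection. Suppose that the ground-state diffusion of a Schr\"odinger operator on a Euclidean domain is a measurable function of a reversible Gaussian Markov process, of finite or infinite dimension, or of Brownian motion on a compact Lie group. Then the operator is a sum of harmonic oscillators and of CMS operators attached to finite and affine reflection groups, with integer multiplicities. A rational CMS operator arises in this way if and only if its multiplicities are those of an isoparametric submanifold. For the Sutherland operator with $N\geq 4$ particles, whose eigenfunctions are given by Jack polynomials, the admissible couplings are exactly $\theta=1/2,1,2$.
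\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
For every $\theta>0$, the Jack polynomials in $N$ variables are orthogonal with respect to the weight
\begin{equation}\label{Suth}
\prod_{1\leq j<k\leq N}\big|\sin\tfrac12(x_j-x_k)\big|^{2\theta},
\end{equation}
which is the squared ground state of the trigonometric Calogero-Moser-Sutherland (CMS) operator; see \cite{Mac95,OP83}. Atai, Halln\"as and Langmann \cite{AHL19} extended this Hilbert space structure, again for every $\theta>0$, to the super-Jack polynomials and the deformed CMS operators.

A second, geometric structure is known only for isolated couplings. When $\theta=1/2,1,2$, the CMS operator is conjugate to the radial part of the Laplacian on a symmetric space. This is the projection method of Olshanetsky and Perelomov \cite{OP83}. In its probabilistic form, which goes back to Dyson \cite{Dys62}, the interacting particles are the eigenvalues of a freely diffusing matrix; see also \cite{Hoc11}. Sergeev \cite{Ser02} related the deformed operators to Lie superalgebras in a similar way. Many other diffusions with polynomial eigenfunctions show the same pattern: they exist for a continuum of parameters, but are known to be projections only for a few \cite{BOZ13}.

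Are these couplings really exceptional, or have too few free systems been examined? At a fixed time there is no obstruction, and Dumitriu and Edelman \cite{DE02} gave a matrix model with independent entries for all $\theta>0$. The dynamics at general coupling can be produced by noise that depends on the state, see e.g.~\cite{Mun26}. Edelman, Jeong and Nissim \cite{EJN24} considered a large-$N$ model for Dyson's process built from independent Ornstein-Uhlenbeck processes with different rates, and found evidence against it. One may also ask whether potentials unrelated to root systems can be obtained by projecting a sufficiently large free system.

In this paper, we answer both questions. Let $\Psi$ be a positive, square-integrable ground state of a Schr\"odinger operator $-\Delta+U$ on a domain $\Omega\subseteq\R^r$, vanishing at the boundary. It defines a stationary diffusion with invariant density $\rho=\Psi^2$. Suppose that this diffusion is of the form $F(Z_t)$, where $Z$ is a reversible Gaussian Markov process or Brownian motion on a compact Lie group, and $F$ is any measurable map. We prove that $\Omega$ is then a chamber of a Euclidean reflection group, and that $\Psi$ is a product of ground states of harmonic oscillators and of rational and trigonometric CMS operators, with integer multiplicities; see Theorem \ref{Thm:main}. The same holds if the diffusion is only a limit of such projections.

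We then determine the couplings. In the rational case, the admissible multiplicities are precisely those of the isoparametric submanifolds of Euclidean space; see Theorem \ref{Thm:coupl}. In rank at least three, this is Cartan's list of symmetric spaces. For the weight \eqref{Suth}, and for Dyson's Brownian motion, the complete answer is
\begin{equation}\label{list}
2\theta\in\N\ \ (N=2),\qquad \theta\in\{\tfrac12,1,2,4\}\ \ (N=3),\qquad \theta\in\{\tfrac12,1,2\}\ \ (N\geq4).
\end{equation}

The closest earlier results belong to differential geometry. Terng attached a finite reflection group to an isoparametric submanifold of Euclidean space \cite{Ter85}, and an affine one to a proper Fredholm isoparametric submanifold of Hilbert space \cite{Ter89}. Mendes and Radeschi \cite{MR20} constructed submetries from algebras of polynomials that are preserved by the Laplacian. These results start from a smooth submanifold or from polynomials, whereas we are given only the two-time laws of a process. Our proof has two new steps. First, a law of large numbers in the dimension of an auxiliary parameter space turns these laws into approximate jets of an isoparametric map. Second, the bounded smooth vectors of the generator are shown to form an algebra, and this forces the reflection symmetry. On the jets we carry out two classical computations, namely O'Neill's formula for a submersion \cite{ONe66} and the Riccati recursion for principal curvatures. The explicit lists of multiplicities rest on the classification theorems of Cartan \cite{Car39} and Thorbergsson \cite{Tho91}.

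The paper is organised as follows. Section \ref{sec2} fixes the setting and collects the known results that we use. In Section \ref{sec3}, we prove the characterisation of CMS operators, and in Section \ref{sec4} we determine the couplings. Section \ref{sec5} discusses what remains open.

\section{Ground-state diffusions and free realisations}\label{sec2}
Throughout, $\N=\{1,2,\ldots\}$ and functions are real-valued. The Euclidean (Hilbert-Schmidt) product and norm of tensors are denoted by $\langle\cdot,\cdot\rangle$ and $|\cdot|$.

\subsection{Ground-state diffusions}
By a \emph{weight} we mean a continuous probability density $\rho$ on $\R^r$ such that $\Omega=\{\rho>0\}$ is connected and $\rho$ is smooth on $\Omega$. We suppress normalising constants. With $\Psi=\rho^{1/2}$ and $U=\Delta\Psi/\Psi$, we have
\begin{equation}\label{L}
L:=-\Psi^{-1}\circ(-\Delta+U)\circ\Psi=\Delta+\langle\nabla\log\rho,\nabla\rangle.
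\end{equation}
We realise $L$ as the self-adjoint operator in $L^2(\rho)$ associated with the form $\int|\nabla f|^2\rho\,dx$ on
$$
H^1(\rho)=\{f\in H^1_{\mathrm{loc}}(\Omega): f,|\nabla f|\in L^2(\rho)\}.
$$
On its domain, it acts by \eqref{L} in the sense of distributions on $\Omega$. The semigroup $e^{tL}$ is positive and fixes the constants. The \emph{two-time law} $\pi_t$ is the probability measure on $\Omega\times\Omega$ given by
$$
\int f(x)g(x')\,d\pi_t(x,x')=\int f\,(e^{tL}g)\,\rho\,dx,\qquad t\geq 0.
$$
We write $\mu_f$ for the spectral measure of $-L$ in the vector $f$, and $\cD=\bigcap_k\Dom L^k$. Thus $f\in\cD$ if and only if all moments of $\mu_f$ are finite. Clearly $\R+C_c^\infty(\Omega)\subset\cD$.

\begin{lemma}\label{Lem:dom}
Let $\rho$ be locally Lipschitz on $\R^r$ and let $f\in C_c^\infty(\R^r)$. If the differential expression \eqref{L} applied to $f$ is bounded on $\Omega$, then $f\in\Dom L$.
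\end{lemma}

\begin{proof}
Let $g\in H^1(\rho)$ be bounded, let $\delta$ be the distance to the complement of $\Omega$, and put $\eta_\epsilon=\min(1,(\delta/\epsilon-1)_+)$. Integration by parts gives
$$
\int\langle\nabla f,\nabla(g\eta_\epsilon)\rangle\rho\,dx=-\int (Lf)g\eta_\epsilon\rho\,dx.
$$
On the support of $f$, the function $|\nabla\eta_\epsilon|\rho$ is uniformly bounded and tends to zero pointwise as $\epsilon\to0$. Hence the identity holds without $\eta_\epsilon$. By truncation, the bounded functions are dense in $H^1(\rho)$.
\end{proof}

On any $L$-stable algebra of functions, the iterated gradients (see \cite{Led95}) are defined by $\Gamma_0(f,g)=fg$ and
\begin{equation}\label{Gamma}
2\Gamma_{k+1}(f,g)=L\Gamma_k(f,g)-\Gamma_k(Lf,g)-\Gamma_k(f,Lg).
\end{equation}
They are local expressions, and
\begin{equation}\label{Gamma12}
\Gamma_1(f,g)=\langle\nabla f,\nabla g\rangle,\qquad \Gamma_2(f,f)=|\nabla^2f|^2-(\nabla^2\log\rho)(\nabla f,\nabla f).
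\end{equation}
If $L$ is replaced by the Laplacian on $\R^d$, the recursion \eqref{Gamma} produces $\langle\nabla^kf,\nabla^kg\rangle$.

\subsection{Free realisations}
We use only one property of projections of free motion. It is modelled on Schoenberg's positive definite functions on Hilbert space \cite{Sch38}.

\begin{definition}\label{Def}
A weight $\rho$ is \emph{freely realisable} if, for every $d\in\N$ and every finite set $S\subset\R^d$, there are $\Omega$-valued random variables $(X_v)_{v\in S}$ such that $(X_v,X_w)$ has the law $\pi_{|v-w|^2}$ for all $v,w\in S$.
\end{definition}

By tightness and a diagonal argument, such variables then exist for countable sets $S$ as well. A product of weights in independent variables is freely realisable if and only if each factor is.

By a \emph{free system} we mean a process $Z$ of one of the following two kinds, or a countable family of independent such processes.
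\begin{enumerate}
\item[(a)] A centred Gaussian process $Z_t=(Z^j_t)_j$ with countably many components and $\E Z^j_sZ^k_t=(h_j,e^{-|t-s|K}h_k)$. Here the $h_j$ are vectors in a real Hilbert space, in which $K\geq0$ is a self-adjoint operator.
\item[(b)] Stationary Brownian motion on a compact connected Lie group with a bi-invariant metric, generated by the Laplacian.
\end{enumerate}

\begin{proposition}\label{Prop:free}
Suppose that, for all $t\geq0$, $\pi_t$ is the law of $(F(Z_0),F(Z_t))$, with $Z$ a free system and $F$ measurable. Then $\rho$ is freely realisable. The same holds if there is a sequence of such pairs $(Z,F)$ whose two-time laws converge weakly to $\pi_t$ for each $t$.
\end{proposition}

\begin{proof}
It suffices to construct variables $Z_v$ with the required two-point laws for $Z$ itself. We then apply $F$, and the last claim follows by tightness.

In case (a), the kernel $(h_j,e^{-|v-w|^2K}h_k)$ is positive semi-definite in the pairs $(j,v)$ and $(k,w)$, by the spectral theorem and the positive definiteness of $e^{-\lambda|v-w|^2}$. We take the Gaussian family with this covariance.

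In case (b), we use a stochastic version of the parallel transport map of \cite{TT95}. Let $B_1,\ldots,B_d$ be independent standard Brownian motions in the Lie algebra, and put $B^v=\sqrt2\sum_iv_iB_i$. Let $g_v$ solve the Stratonovich equation $dg_v=g_v\circ dB^v$ with $g_v(0)=1$. Then $h=g_vg_w^{-1}$ satisfies $dh=h\circ d\tilde B$, where $\tilde B=\int\Ad(g_w)\circ dB^{v-w}$. The It\^o correction in this integral is proportional to $\Ad(g_w)\sum_a[e_a,e_a]=0$, with $(e_a)$ an orthonormal basis. Since $\Ad(g_w)$ is orthogonal, $\tilde B$ has the same law as $B^{v-w}$. Hence the law of $h(1)$ is the heat kernel at time $|v-w|^2$. We take $Z_v=g_v(1)g$, where $g$ is Haar distributed and independent of the $B_i$. Then $Z_v=h(1)Z_w$, and $Z_w$ is Haar distributed and independent of $h(1)$.
\end{proof}

\subsection{CMS weights and isoparametric submanifolds}\label{sec2.3}
We consider three types of weights. Below, $\omega>0$ and $\alpha(x)=\langle\alpha,x\rangle$.
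\begin{enumerate}
\item[(G)] The Gaussian weight $e^{-\omega x^2/2}$ on $\R$.
\item[(C)] The Calogero weight
$$
e^{-\omega|x|^2/2}\prod_{\alpha>0}\alpha(x)^{\beta_\alpha}
$$
on a chamber of an irreducible finite reflection group $W$, with $W$-invariant multiplicities $\beta_\alpha>0$.
\item[(S)] The Sutherland weight
$$
\prod_{\alpha>0}\big(\sin\tfrac12\alpha(x)\big)^{\beta_\alpha}\big(\cos\tfrac12\alpha(x)\big)^{\beta'_\alpha}
$$
on the alcove $\{0<\alpha(x)<\pi\}$ of an irreducible reduced crystallographic root system. The exponents assign positive multiplicities to the mirrors $\alpha(x)\in\pi\Z$, and these are required to be invariant under the affine Weyl group.
\end{enumerate}
These are the squared ground states of the harmonic oscillator, the rational CMS operators with harmonic confinement, and the trigonometric CMS operators, including type $BC$; see \cite{OP83}. In type $A$, we have $\beta=2\theta$.

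Let $W$ be an irreducible finite reflection group acting in a Euclidean space $V$, with invariant multiplicities $\beta_\alpha\in\N$. We write
\begin{equation}\label{L0}
\cP=\R[V]^W,\qquad L_0=\Delta+\sum_{\alpha>0}\frac{\beta_\alpha}{\alpha(x)}\partial_\alpha,\qquad D=\dim V+\sum_{\alpha>0}\beta_\alpha.
\end{equation}
A compact connected submanifold of Euclidean space is isoparametric if its normal bundle is flat and its principal curvatures along parallel normal fields are constant. We call $(W,\beta)$ \emph{isoparametric} if there is such a submanifold of $\R^D$ with a normal space that can be identified with $V$, in such a way that the focal hyperplanes are the mirrors of $W$, with multiplicities $\beta_\alpha$. We need the following known facts.
\begin{enumerate}
\item[(I1)] If $(W,\beta)$ is isoparametric, each $p\in\cP$ extends to a polynomial $\Phi p$ on $\R^D$ that is constant on the parallel submanifolds. The map $\Phi$ is a homomorphism of graded algebras, $\Phi(|x|^2)=|y|^2$ and $\Delta\Phi=\Phi L_0$; see \cite{Ter85,PT88}.
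\item[(I2)] If $\dim V\geq3$, then $(W,\beta)$ is isoparametric if and only if $W$ is the restricted Weyl group of a Riemannian symmetric space whose root multiplicities $m_\alpha$ satisfy $\beta_\alpha=m_\alpha+m_{2\alpha}$; see \cite{Tho91}. In type $A$ this means $\beta\in\{1,2,4\}$. In types $D$ and $E$ it means $\beta\in\{1,2\}$. Types $H_3$ and $H_4$ do not occur.
\item[(I3)] In type $A_2$, the isoparametric multiplicities are $\beta=1,2,4,8$; see \cite{Car39}. In type $A_1$, round spheres give every $\beta\in\N$.
\end{enumerate}

\section{Reflection groups and ground states}\label{sec3}
In this section, $\rho$ is an arbitrary freely realisable weight. We first show that it is a product of linear functions and a Gaussian, and then that this product is invariant under reflections.

Consider sequences $(t_\nu)$ of smooth tensor fields of a fixed order on spaces $\R^{d_\nu}$. We call such a sequence \emph{bounded} if $|\nabla^kt_\nu(0)|$ is bounded in $\nu$ for each $k\geq0$, and \emph{negligible} if these numbers tend to zero. The symbol $\equiv$ means equality up to a negligible sequence.

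If we take the tensor product of two bounded sequences and contract some indices of the first with indices of the second, the result is bounded. It is negligible if one of the factors is. This follows from the Leibniz rule and the Cauchy-Schwarz inequality, with constants independent of the dimension. We never take a trace within a single factor, since this would not preserve the two classes.

\begin{lemma}\label{Lem:jets}
Let $\cA\subset\cD$ be an $L$-stable unital algebra of countable dimension, consisting of bounded continuous functions on $\overline\Omega$, and let $z\in\overline\Omega$. Then there are unital algebra homomorphisms $J_\nu:\cA\to C^\infty(\R^{d_\nu})$, $\nu\in\N$, such that $(J_\nu f)(0)\to f(z)$ and
\begin{equation}\label{jets}
\langle\nabla^kJ_\nu f,\nabla^kJ_\nu g\rangle\equiv J_\nu\Gamma_k(f,g)
\end{equation}
for all $f,g\in\cA$ and $k\geq0$. In particular,
\begin{equation}\label{jetnorm}
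|\nabla^kJ_\nu f(0)|^2\to\Gamma_k(f,f)(z).
\end{equation}
Thus $(J_\nu f)$ is bounded, and it is negligible if $f$ vanishes near $z$.
\end{lemma}

\begin{proof}
Fix $d$ and choose variables $X_v$ as in Definition \ref{Def} for $v\in(2d)^{-1/2}\Q^d$. For $f\in\cA$ and $y\in\Q^d$, put $u_f(y)=f(X_{y/\sqrt{2d}})$. Let $G$ be a centred Gaussian vector in $\R^d$ with covariance $d^{-1}I$. Then
\begin{equation}\label{cov}
\E\,u_{L^af}(y)\,u_{L^bf}(y')=\int(-\lambda)^{a+b}\,\E\, e^{i\sqrt\lambda\langle G,y-y'\rangle}\,\mu_f(d\lambda).
\end{equation}
This kernel is smooth, because $\mu_f$ has all moments. Hence $u_f$ extends to a field on $\R^d$ that is smooth in mean square. By the Sobolev embedding theorem, it has a version with smooth sample paths. We choose such versions for a countable basis of $\cA$ and extend linearly. Almost surely, $f\mapsto u_f$ is then a unital algebra homomorphism, since the countably many relations involved hold on $\Q^d$.

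From \eqref{cov}, we obtain
\begin{align*}
\E\,|\nabla^k\Delta^ju_f(0)|^2&=\E\,|G|^{2k+4j}\int\lambda^{k+2j}\mu_f(d\lambda),\\
\E\,|\nabla^k\Delta^j(\Delta u_f-u_{Lf})(0)|^2&=\E\big[|G|^{2k+4j}(|G|^2-1)^2\big]\int\lambda^{k+2j+2}\mu_f(d\lambda).
\end{align*}
As $d\to\infty$, we have $|G|\to1$ in every $L^p$, $p<\infty$. So the first expression stays bounded and the second tends to zero.

Let $\cB$ consist of the families, indexed by $d$, of random smooth functions $u$ on $\R^d$ for which every $|\nabla^k\Delta^ju(0)|$ is bounded in probability. Let $\cN\subset\cB$ consist of those for which these quantities tend to zero in probability. Both spaces are stable under $\Delta$. The identity
$$
\Delta^j(uv)=\sum_{a+b+c=j}\frac{j!\,2^c}{a!\,b!\,c!}\langle\nabla^c\Delta^au,\nabla^c\Delta^bv\rangle
$$
shows that $\cB$ is an algebra and that $\cN$ is an ideal in it.

We have proved that $f\mapsto u_f$ is an algebra homomorphism $\cA\to\cB/\cN$ that intertwines $L$ with $\Delta$. The recursion \eqref{Gamma} uses only products and the operator, and therefore
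$$
\langle\nabla^ku_f,\nabla^ku_g\rangle-u_{\Gamma_k(f,g)}\in\cN.
$$
Enumerate the norms at $0$ of the derivatives of all orders of these differences, for all $k$ and all $f,g$ in the basis. The event $|X_0-z|<1/\nu$ has a positive probability that does not depend on $d$. For $d=d_\nu$ large enough, it thus contains a sample point at which $f\mapsto u_f$ is a homomorphism, $u_f(0)=f(X_0)$ for all $f$, and the first $\nu$ norms in our list are less than $1/\nu$. We let $J_\nu f$ be the function $u_f$ at this sample point.
\end{proof}

\begin{proposition}\label{Prop:prod}
Let $z\in\Omega$. There are a real polynomial $Q$ of degree at most two and a finite or infinite sequence of vectors $\kappa_j\in\R^r$, with $\sum_j|\kappa_j|^2<\infty$, such that $\rho$ agrees on $\Omega$ with the entire function $R$ given by
\begin{equation}\label{R}
R(z+h)=e^{Q(h)}\prod_j\big(1+\langle\kappa_j,h\rangle\big)e^{-\langle\kappa_j,h\rangle}.
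\end{equation}
Moreover, $\Omega$ is a connected component of $\{x\in\R^r:R(x)\neq0\}$.
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $z$, and put $\ell=\chi\log\rho$. We apply Lemma \ref{Lem:jets} to the smallest unital algebra that contains $\ell,\chi x_1,\ldots,\chi x_r$ and is stable under $L$ and the partial derivatives. Dropping the index $\nu$, we write
$$
\phi_a=J(\chi x_a),\qquad n_a=\nabla\phi_a,\qquad H_a=\nabla^2\phi_a,\qquad T_a=\nabla^3\phi_a,
$$
and $H_\xi=\sum_a\xi_aH_a$ for $\xi\in\R^r$, and similarly $n_\xi$ and $T_\xi$. By \eqref{Gamma12} and \eqref{jets},
\begin{equation}\label{basic}
\langle n_a,n_b\rangle\equiv\delta_{ab},\qquad \langle n_\xi,\nabla Jg\rangle\equiv J(\partial_\xi g),\qquad \tr H_\xi^2\equiv-J(\partial_\xi^2\ell).
\end{equation}

\emph{Step 1: the matrices $H_a(0)$ asymptotically commute.} Differentiating the first relation in \eqref{basic} once and twice gives
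\begin{gather}
H_an_b+H_bn_a\equiv0,\label{d1}\\
T_a(n_b,\cdot,\cdot)+T_b(n_a,\cdot,\cdot)+H_aH_b+H_bH_a\equiv0.\label{d2}
\end{gather}
Fix $a\neq b$ and put $A=H_an_b$. By \eqref{d1}, we have $H_bn_a\equiv-A$ and $H_an_a\equiv0$. Evaluating the case of equal indices of \eqref{d2} on $(n_b,n_b)$, respectively $(n_a,n_a)$, we find
$$
T_a(n_a,n_b,n_b)\equiv-|A|^2\equiv T_b(n_b,n_a,n_a).
$$
Evaluating \eqref{d2} itself on $(n_a,n_b)$ now yields $-3|A|^2\equiv0$. In particular, $A(0)\to0$. Since
$$
\nabla^2|A|^2=2(\nabla A)^{\mathsf T}\nabla A+2\langle A,\nabla^2A\rangle,
$$
the operator norm of $\nabla A(0)$ also tends to zero. But $\nabla A=T_a(n_b,\cdot,\cdot)+H_aH_b$, and the first term is symmetric. Hence $[H_a(0),H_b(0)]\to0$ in operator norm.

\emph{Step 2: traces.} We claim that
\begin{equation}\label{traces}
\tr H_\xi^k\equiv\frac{(-1)^{k-1}}{(k-1)!}J(\partial_\xi^k\ell),\qquad k\geq2.
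\end{equation}
Here $\tr H_\xi^k=\langle H_\xi^{k-1},H_\xi\rangle$ is a contraction of the permitted kind. The case $k=2$ is part of \eqref{basic}. By \eqref{d2}, we have $T_\xi(n_\xi,\cdot,\cdot)\equiv-H_\xi^2$, and so
$$
\langle n_\xi,\nabla\tr H_\xi^k\rangle=k\langle H_\xi^{k-1},T_\xi(n_\xi,\cdot,\cdot)\rangle\equiv-k\tr H_\xi^{k+1}.
$$
Together with the second relation in \eqref{basic}, this proves \eqref{traces} by induction.

\emph{Step 3: passage to the limit.} We now evaluate at $y=0$. By \eqref{basic}, $\sum_a|H_a|^2\to-\Delta\log\rho(z)$. Choose an orthonormal basis that diagonalises $\sum_aH_a^2$ with decreasing eigenvalues, and use it to view the $H_a$ as operators on $\ell^2(\N)$. On the orthogonal complement of the first $j$ basis vectors, each $H_a$ has norm $O(j^{-1/2})$, uniformly in $\nu$. Hence, along a subsequence, the $H_a$ converge in operator norm.

The limits are self-adjoint Hilbert-Schmidt operators, and they commute by Step 1. Their non-zero joint eigenvalues $\kappa_j\in\R^r$, repeated according to multiplicity, satisfy $\sum_j|\kappa_j|^2\leq-\Delta\log\rho(z)$. A Hilbert-Schmidt bound and convergence in operator norm imply convergence in the Schatten norm of any order $k\geq3$. Therefore \eqref{traces} gives
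\begin{equation}\label{derivs}
\partial_\xi^k\log\rho(z)=(-1)^{k-1}(k-1)!\sum_j\langle\kappa_j,\xi\rangle^k,\qquad k\geq3.
\end{equation}

\emph{Step 4: summation.} The point $z\in\Omega$ was arbitrary, so
$$
|\partial_\xi^k\log\rho|\leq(k-1)!\,|\xi|^k(-\Delta\log\rho)^{k/2}\quad\text{on }\Omega,\qquad k\geq3.
$$
By Taylor's formula, $\log\rho$ is real-analytic. By \eqref{derivs}, its Taylor series at $z$ agrees in all degrees $k\geq3$ with that of the logarithm of the product in \eqref{R}. Thus $\rho=R$ near $z$ for a suitable $Q$, and hence on all of $\Omega$. Finally, $R$ vanishes on $\partial\Omega$ because $\rho$ is continuous, so $\Omega$ is open and closed in $\{R\neq0\}$.
\end{proof}

The real zero set of $R$ is a locally finite family $\cM$ of affine hyperplanes, possibly empty, with multiplicities in $\N$. The domain $\Omega$ is one of its chambers, and Lemma \ref{Lem:dom} applies. The symmetry of $R$ will come from the next lemma, which uses Definition \ref{Def} only for $d=1$.

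\begin{lemma}\label{Lem:alg}
The space $\cD\cap L^\infty$ is an algebra.
\end{lemma}

\begin{proof}
Fix $k\in\N$, and take $X_0,X_h,\ldots,X_{kh}$ as in Definition \ref{Def}, with $h>0$. Put $u_f(j)=f(X_{jh})$, and let $\delta$ be the forward difference in $j$. For $1\leq l\leq k$, the two-point laws give
\begin{equation}\label{diff}
\E\,|\delta^lu_f|^2=\int\psi_l(h^2\lambda)\,\mu_f(d\lambda),\qquad \psi_l(a)=\E\,\big|1-e^{i\sqrt{2a}\,G}\big|^{2l},
\end{equation}
where $G$ is a standard normal variable. We have $\psi_l(a)=O(a^l)$. Moreover, $\psi_l$ is positive on $(0,\infty)$ and tends to $\binom{2l}{l}$ at infinity, so it is bounded below on $[1,\infty)$.

Let $f,g\in\cD\cap L^\infty$. By \eqref{diff}, $\|\delta^lu_f\|_2=O(h^l)$. Since $\delta^lu_f$ is bounded, it follows that $\|\delta^lu_f\|_4=O(h^{l/2})$, and likewise for $g$. The discrete Leibniz rule and H\"older's inequality give $\|\delta^k(u_fu_g)\|_2=O(h^{k/2})$. Applying \eqref{diff} to $fg$, we get $\mu_{fg}([h^{-2},\infty))=O(h^k)$. As $k$ is arbitrary, $\mu_{fg}$ has all moments.
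\end{proof}

\begin{proposition}\label{Prop:refl}
The function $R^2$ is invariant under the orthogonal reflection in each wall of $\Omega$.
\end{proposition}

\begin{proof}
Choose a point of $\partial\Omega$ that lies on the given wall and on no other member of $\cM$. In a small box around it, we use orthogonal coordinates $(s,t)\in\R\times\R^{r-1}$ in which $\Omega$ is given by $s>0$. Then $R=s^\beta e^{w}$ with $\beta\in\N$ and $w$ analytic, and
$$
L=\partial_s^2+\frac\beta s\partial_s+\Delta_t+\langle\nabla w,\nabla\rangle.
$$
By analytic continuation, it suffices to prove that $w$ is even in $s$. In this proof, smooth means smooth up to the wall. For smooth $g$ and $p\in\Z$, we have
\begin{equation}\label{lead}
L(s^pg)=s^{p-2}\tilde g,\qquad \tilde g\ \text{smooth},\qquad \tilde g|_{s=0}=p(p+\beta-1)\,g|_{s=0}.
\end{equation}
This has the following consequence.

\smallskip
\noindent$(*)$ \emph{Let $f\in\cD$ equal $s^pg$ near an open subset $O$ of the wall, where $g$ is smooth and $p\geq-1$ is odd. Then $g=0$ on $O$.}
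\smallskip

Indeed, let $p_0\leq-1$ be the largest odd integer not exceeding $(1-\beta)/2$. The factor in \eqref{lead} is non-zero for all odd exponents greater than $p_0$. If $g$ is non-zero at a point of $O$, then some $L^jf$ equals $s^{p_0}$ times a smooth function that is non-zero at this point. Since $2(p_0-1)+\beta\leq-1$, this contradicts $L^jf\in H^1(\rho)$.

Let $\cS$ consist of those $f\in\cD$ that are restrictions of smooth functions with compact support in the box. We write their Taylor series at the wall as $\sum_jf_j(t)s^j$. Applying $(*)$ to $Lf$ with $p=-1$ shows that $f_1=0$, and hence that $Lf\in\cS$. By Lemma \ref{Lem:alg}, $\cS$ is closed under products. By \eqref{Gamma}, it is therefore closed under $(f,g)\mapsto\langle\nabla f,\nabla g\rangle$.

Next, we construct an element $q\in\cS$. Let $\chi(t)$ be a cutoff function equal to $1$ on an open set $O$ containing our point. We prescribe $q_2=\chi$, and let all other even coefficients vanish. We choose the odd coefficients recursively so that $\partial_sL^jq=0$ on the wall for all $j\geq0$. This is possible for the following reason. If the conditions with smaller $j$ hold, then $L^jq$ is smooth, and its coefficient of $s$ equals
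$$
q_{2j+1}\prod_{i=1}^j(2i+1)(2i+\beta)
$$
plus a linear differential expression in $q_0,\ldots,q_{2j}$. All coefficients are supported in the support of $\chi$. Borel's lemma provides a smooth function $q$ with this Taylor series and compact support in the box. All $L^jq$ are smooth, so $q\in\cS$ by Lemma \ref{Lem:dom}.

We have $q_1=0$. If $p\geq3$ were the least odd index for which $q_p$ does not vanish identically on $O$, then near $O$ we would have
$$
|\nabla q|^2-4q=4(p-1)q_ps^p+O(s^{p+1}).
$$
The left-hand side belongs to $\cS$, so this contradicts $(*)$. Thus the Taylor series of $q$ along $O$ is exactly $s^2$.

It follows that the operator $Ef=\frac12\langle\nabla q,\nabla f\rangle$, which preserves $\cS$, acts on Taylor series along $O$ as $s\partial_s$. For $f\in\cS$ and odd $p\geq1$, we therefore have
$$
E(E-1)\cdots(E-p+1)f=p!\,f_ps^p+O(s^{p+1})
$$
near $O$, and $(*)$ gives $f_p=0$ on $O$. We apply this to $f=Lq$, whose Taylor series along $O$ is that of $2(\beta+1)+2s\partial_sw$. All odd Taylor coefficients of $w$ thus vanish on $O$, and $w$ is even.
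\end{proof}

We can now prove our main result.

\begin{theorem}\label{Thm:main}
Let $\rho$ be a freely realisable weight on $\R^r$. Then, for a suitable choice of origin, there is an orthogonal decomposition of $\R^r$ with respect to which $\rho$ is a product of weights of types {\rm(G)}, {\rm(C)} and {\rm(S)}. All multiplicities are positive integers.
\end{theorem}

\begin{proof}
Let $W$ be the group generated by the reflections in the walls of $\Omega$. By Proposition \ref{Prop:refl}, it preserves $R^2$, and hence $\cM$ with its multiplicities. A chamber adjacent to a $W$-image of $\Omega$ is again such an image, so $W$ acts transitively on the chambers. Each member of $\cM$ is a wall of some chamber, so the reflection in it belongs to $W$.

Thus $W$ is generated by the reflections in a locally finite, $W$-invariant family of hyperplanes. By the structure theory of such groups \cite[Chapters 1 and 10]{AB08}, $\cM$ is the set of all mirrors of $W$. Furthermore, for a suitable origin, there are decompositions
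$$
\R^r=V_0\oplus V_1\oplus\cdots\oplus V_l,\qquad W=W_1\times\cdots\times W_l,
$$
where the sum is orthogonal, $W$ acts trivially on $V_0$, and $W_i$ acts on $V_i$ as an irreducible finite reflection group or an irreducible affine Weyl group.

In the finite case, we put $R_i=\prod_{\alpha>0}\alpha(x)^{\beta_\alpha}$, with the multiplicities given by $R$. In the affine case, the mirrors are $\alpha(x)=\pi k$, $k\in\Z$. By $W$-invariance, their multiplicities depend only on $\alpha$ and on the parity of $k$. We let $R_i$ be the product in (S) with these multiplicities. In both cases $R_i^2$ is $W$-invariant.

By \eqref{R} and the product formula for the sine, $R=\pm e^{\tilde Q}R_1\cdots R_l$ for a real polynomial $\tilde Q$ of degree at most two. This polynomial is $W$-invariant. Along an affine component $V_i$ it is periodic, and hence constant. A finite irreducible group has no linear invariant, and its quadratic invariants are the multiples of the squared norm. Therefore
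$$
\tilde Q(x)=Q_0(x_0)-\sum_{W_i\ \mathrm{finite}}\tfrac12\omega_i|x_i|^2,\qquad x=x_0+\cdots+x_l,\quad x_i\in V_i.
$$
Since $\rho$ is integrable, each $\omega_i$ is positive and the quadratic part of $Q_0$ is negative definite. Translating and diagonalising in $V_0$ produces the factors of type (G).
\end{proof}

Integrability alone does not imply free realisability. To see this, consider the deformed CMS operator \cite{CFV98,Ser02}
\begin{multline*}
\cH_{n,m,\theta}=-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}+\theta\sum_{k=1}^m\frac{\partial^2}{\partial y_k^2}+\sum_{j<k}\frac{\theta(\theta-1)}{2\sin^2\frac12(x_j-x_k)}\\
+\sum_{j<k}\frac{1-\theta^{-1}}{2\sin^2\frac12(y_j-y_k)}+\sum_{j,k}\frac{1-\theta}{2\sin^2\frac12(x_j-y_k)}.
\end{multline*}
For $\theta=-c<0$, all masses and couplings are positive. We substitute $y_k=\sqrt c\,\eta_k$ and remove the centre of mass. On each component of the complement of the singular set, which is a bounded convex polytope, we obtain an operator $-\Delta+U$ with $U\geq0$. The square of its Dirichlet ground state is a weight, because its semigroup is dominated by the Dirichlet heat semigroup.

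\begin{corollary}
Let $n,m\geq1$, $n+m\geq3$ and $\theta<0$. If $\theta\neq-1$, none of these weights is freely realisable.
\end{corollary}

\begin{proof}
Each polytope has a wall on which some $x_j$ meets some $y_k$, with normal $e_j-\sqrt c\,f_k$, where $e_j,f_k$ are the unit vectors of the coordinates $x_j,\eta_k$. If the weight were freely realisable, the meromorphic function $U$ would be invariant under the reflection in this wall. If $n\geq2$ and $i\neq j$, the reflection sends the normal $e_i-e_j$ of a polar hyperplane of $U$ to
$$
e_i+\frac{1-c}{1+c}\,e_j-\frac{2\sqrt c}{1+c}\,f_k.
$$
For $c\neq1$ this vector has three non-zero components, whereas the normals of the polar hyperplanes have two. If $m\geq2$, the same argument applies to $f_l-f_k$ with $l\neq k$.
\end{proof}

\section{The admissible couplings}\label{sec4}
Integrality is not the only restriction on the multiplicities. We find the others by applying Lemma \ref{Lem:jets} at a point where several mirrors meet. There the approximate jets converge to exact polynomials in finitely many variables.

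With the notation \eqref{L0}, a \emph{polynomial model} of $(W,\beta)$ is a unital homomorphism of graded algebras $\Phi:\cP\to\R[y_1,\ldots,y_D]$ such that
$$
\Phi(|x|^2)=|y|^2,\qquad \Delta\Phi=\Phi L_0.
$$
Its image is a Laplacian algebra in the sense of \cite{MR20}.

\begin{proposition}\label{Prop:model}
Let $\rho$ be freely realisable and let $z\in\overline\Omega$. Let $W$ be an irreducible factor of the finite group $W_z$ generated by the reflections in the mirrors through $z$, and let $\beta$ be given by the multiplicities of these mirrors. Then $(W,\beta)$ has a polynomial model.
\end{proposition}

\begin{proof}
We take $z$ as the origin and regard $\cP$ as an algebra of polynomials on $\R^r$. Let $\chi$ be a radial cutoff function, equal to $1$ near $0$ and supported in a ball that meets only the mirrors through $0$. In this ball,
$$
L=\Delta+\sum_\alpha\frac{\beta_\alpha}{\alpha(x)}\partial_\alpha+\langle\nabla w,\nabla\rangle,
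$$
where the sum runs over the positive roots of $W_z$, and $w$ is smooth and $W_z$-invariant. Hence $L$ preserves the smooth $W_z$-invariant functions supported in the ball, and these belong to $\cD$ by Lemma \ref{Lem:dom}. We apply Lemma \ref{Lem:jets} to the $L$-stable unital algebra $\cA$ generated by $\chi\cP$.

The last term of $L$ lowers the order of vanishing at $0$ by at most one. The other terms lower it by at most two, and act on $\cP$ as $L_0$. In particular, if $f\in\cA$ vanishes to order at least $k$, then $\Gamma_j(f,f)(0)=0$ for $j<k$. By \eqref{jetnorm},
\begin{equation}\label{low}
\nabla^jJ_\nu f(0)\to0,\qquad j<k.
\end{equation}
Let $\Gamma_j^0$ denote the iterated gradients of $L_0$. If $p,q\in\cP$ are homogeneous of degrees $k,l\geq j$, then $\Gamma_j(\chi p,\chi q)-\chi\Gamma_j^0(p,q)$ vanishes to order greater than $k+l-2j$.

For $p\in\cP$ homogeneous of degree $k$, let $\Phi_\nu p$ be the term of degree $k$ in the Taylor series of $J_\nu(\chi p)$ at $0$. We use the norm $|\nabla^kP|$ on homogeneous polynomials $P$ of degree $k$. The sequence $\Phi_\nu p$ is bounded in this norm. Taking the terms of degree $k+l-2j$ in \eqref{jets} and using \eqref{low}, we obtain
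\begin{equation}\label{approx}
\langle\nabla^j\Phi_\nu p,\nabla^j\Phi_\nu q\rangle-\Phi_\nu\Gamma_j^0(p,q)\to0.
\end{equation}

Let $e\in\cP$ be the squared norm on $V$. For $p$ homogeneous of degree $k$, a direct computation gives
\begin{equation}\label{sl2}
L_0e=2D,\qquad \Gamma_1^0(e,p)=2kp,\qquad \Gamma_2^0(e,p)=2L_0p.
\end{equation}
Write $\Phi_\nu e=\langle S_\nu y,y\rangle$ with $S_\nu$ symmetric. For $p=q=e$ and $j=1,2$, the relation \eqref{approx} becomes
$$
|S_\nu^2-S_\nu|\to0,\qquad |S_\nu|^2\to D.
$$
Let $\Pi_\nu$ be the spectral projection of $S_\nu$ for the eigenvalues greater than $1/2$. Then $|S_\nu-\Pi_\nu|\leq2|S_\nu^2-S_\nu|\to0$. Hence $\Pi_\nu$ has rank $D$ for large $\nu$. After a rotation, it is the projection on the first $D$ coordinates.

For $q=e$ and $j=1$, the relation \eqref{approx} now gives
$$
\Big(k-\sum_{i=1}^Dy_i\frac{\partial}{\partial y_i}\Big)\Phi_\nu p\to0.
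$$
The decomposition of a polynomial by its degree in the variables $y_i$, $i>D$, is orthogonal for our norm. The operator in parentheses multiplies each component by this degree. Thus $\Phi_\nu p$ differs from its restriction to $\R^D$ by a term that tends to zero.

These restrictions are bounded in a finite-dimensional space. Along a diagonal subsequence they converge, for all $p$, to polynomials $\Phi p$. We have $\Phi1=1$ and $\Phi e=|y|^2$, and \eqref{approx} becomes an identity for $\Phi$. The case $j=0$ says that $\Phi$ is multiplicative. By \eqref{sl2}, the case $j=2$, $q=e$ says that $\Delta\Phi p=\Phi L_0p$.
\end{proof}

\begin{proposition}\label{Prop:iso}
If $(W,\beta)$ has a polynomial model, then it is isoparametric. Moreover, the two-time laws of its Calogero weight are those of a continuous function of the Ornstein-Uhlenbeck process in $\R^D$.
\end{proposition}

\begin{proof}
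Let $C$ be the open chamber of $W$, and let $p_1,\ldots,p_r$ be basic invariants, where now $r=\dim V$. Since $\Phi$ respects products and Laplacians,
$$
\Phi\langle\nabla p_i,\nabla p_j\rangle=\langle\nabla\Phi p_i,\nabla\Phi p_j\rangle,
$$
and this matrix is positive semi-definite at every point of $\R^D$. A theorem of Procesi and Schwarz \cite{PS85} states that a point of $\R^r$ lies in the image of $(p_1,\ldots,p_r)$ if and only if the matrix $\langle\nabla p_i,\nabla p_j\rangle$, expressed in terms of the $p_i$, is positive semi-definite at that point. Hence there is a continuous map $\phi:\R^D\to\overline C$ such that $\Phi p=p\circ\phi$ for all $p\in\cP$. In particular, $|\phi(y)|=|y|$.

Let $\rho$ be the Calogero weight, so that $L=L_0-\omega\langle x,\nabla\rangle$. The proof of Lemma \ref{Lem:dom} and the Gaussian decay of $\rho$ show that $\cP\subset\cD$. Let $Y$ be the stationary process in $\R^D$ with generator $\Delta-\omega\langle y,\nabla\rangle$. As $\Phi$ is graded, it intertwines the two generators. It also intertwines the semigroups, which preserve polynomials of bounded degree.

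The functionals $p\mapsto\E\,\Phi p(Y_0)$ and $p\mapsto\int p\rho\,dx$ agree on the constants and vanish on $L\cP$. Since $\cP=\R+L\cP$, they coincide. It follows that
$$
\E\,p(\phi(Y_0))\,q(\phi(Y_t))=\int p(x)q(x')\,d\pi_t(x,x'),\qquad p,q\in\cP.
$$
After symmetrisation over $W\times W$, the law of $(\phi(Y_0),\phi(Y_t))$ and the measure $\pi_t$ have the same moments. Both have Gaussian tails, so they are equal. This proves the second claim.

In particular, the open set $\phi^{-1}(C)$ is non-empty. The $p_i$ are coordinates on $C$, so $\phi$ is smooth on this set. By the chain rule, its components satisfy
$$
\langle\nabla\phi_a,\nabla\phi_b\rangle=\delta_{ab},\qquad \Delta\langle\xi,\phi\rangle=\sum_{\alpha>0}\beta_\alpha\frac{\alpha(\xi)}{\alpha(\phi)}.
$$
We put $n_a=\nabla\phi_a$ and $H_a=\nabla^2\phi_a$. Steps 1 and 2 in the proof of Proposition \ref{Prop:prod} now apply with equalities, and the induction can start at $k=1$. They give
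$$
H_an_b=0,\qquad [H_a,H_b]=0,\qquad \tr H_\xi^k=\sum_{\alpha>0}\beta_\alpha\Big(\frac{\alpha(\xi)}{\alpha(\phi)}\Big)^k,\quad k\geq1.
$$
Let $\Sigma$ be a connected component of a non-empty fibre $\phi^{-1}(x)$ with $x\in C$. It is a compact submanifold of dimension $D-r=\sum_{\alpha>0}\beta_\alpha$. By the first relation, $n_1,\ldots,n_r$ is a parallel orthonormal frame of its normal bundle, with shape operators $-H_a$. By the other two, the joint eigenvalues of the $H_a$ on each tangent space are the vectors $\alpha/\alpha(x)$, with multiplicities $\beta_\alpha$. Thus $\Sigma$ is isoparametric.

Identify the point $y+\sum_ah_an_a(y)$ of the normal space at $y\in\Sigma$ with $x+h\in V$. This point is focal precisely when $1+H_h$ is singular, that is, when $\alpha(x+h)=0$ for some $\alpha$. So the focal hyperplanes are the mirrors of $W$, with multiplicities $\beta_\alpha$.
\end{proof}

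\begin{theorem}\label{Thm:coupl}
For a Calogero weight with data $(W,\beta)$, the following are equivalent:
\begin{enumerate}
\item it is freely realisable;
\item its two-time laws are those of a continuous function of a finite-dimensional Ornstein-Uhlenbeck process;
\item the multiplicities are integers and $(W,\beta)$ is isoparametric.
\end{enumerate}
If a Sutherland weight is freely realisable, then each irreducible factor of the stabiliser of each point of the closed alcove is isoparametric, with the induced multiplicities. Conversely, the radial density of an irreducible, simply connected, compact symmetric space is a freely realisable Sutherland weight.
\end{theorem}

\begin{proof}
Theorem \ref{Thm:main} and Propositions \ref{Prop:model} and \ref{Prop:iso} show that (1) implies (3), and give the necessary condition for Sutherland weights. By (I1) and Proposition \ref{Prop:iso}, (3) implies (2). By Proposition \ref{Prop:free}, (2) implies (1).

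For a symmetric space $G/K$ as in the statement, $K\backslash G/K$ is a closed alcove. The image of Haar measure has a density of type (S), and the Laplacian acts on $K$-bi-invariant functions by \eqref{L}; see \cite{Hel84}. The zonal spherical functions form a complete system of eigenfunctions, and they lie in $\Dom L$ by Lemma \ref{Lem:dom}. Hence the image of Brownian motion on $G$ has the two-time laws $\pi_t$, and Proposition \ref{Prop:free} applies.
\end{proof}

We finally return to the models of the introduction. Dyson's Brownian motion has the weight
\begin{equation}\label{Dyson}
e^{-|x|^2/2}\prod_{1\leq j<k\leq N}(x_j-x_k)^{2\theta},\qquad x_1>\cdots>x_N.
\end{equation}
The relative motion in the Sutherland model has the weight \eqref{Suth}, restricted to the alcove $x_1>\cdots>x_N>x_1-2\pi$ in the hyperplane $x_1+\cdots+x_N=0$.

\begin{corollary}\label{Cor:Jack}
Let $N\geq2$ and $\theta>0$. Each of the weights \eqref{Suth} and \eqref{Dyson} is freely realisable if and only if \eqref{list} holds. For all other $\theta$, the corresponding diffusion is neither a measurable function of a free system nor a limit in law of such functions.
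\end{corollary}

\begin{proof}
The weight \eqref{Dyson} is the product of a Gaussian weight and the Calogero weight of type $A_{N-1}$ with $\beta=2\theta$. For \eqref{Suth}, the stabiliser of the origin is of type $A_{N-1}$, with the same multiplicity. Theorems \ref{Thm:main} and \ref{Thm:coupl}, together with (I2) and (I3), therefore give necessity in both cases and sufficiency for \eqref{Dyson}. For \eqref{Suth}, sufficiency follows from the symmetric spaces
$$
SU(N)/SO(N),\qquad SU(N),\qquad SU(2N)/Sp(N),
$$
together with $E_6/F_4$ for $N=3$ and the spheres $S^{2\theta+1}$ for $N=2$. The last claim follows from Proposition \ref{Prop:free}.
\end{proof}

The same argument shows that, in types $D_r$ ($r\geq4$) and $E_r$, both the Calogero and the Sutherland weights are freely realisable exactly for $\beta=1,2$.

\section{Conclusions and outlook}\label{sec5}
We have shown that projecting free motion can produce only oscillators and CMS systems, whatever the size of the free system. In particular, no elliptic CMS potential arises in this way. The orthogonality of the Jack polynomials, which holds for all $\theta>0$, is strictly more general than their realisation by projection.

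The classification is complete for the Calogero weights, and for the Sutherland weights of types $A_r$ ($r\geq2$), $D_r$ and $E_r$. In rank two, the admissible Calogero weights go beyond symmetric spaces: the inhomogeneous hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM81} give further multiplicities of type $B_2$. For the other Sutherland weights, Theorem \ref{Thm:coupl} gives a necessary condition and a sufficient one, and we have not closed the gap between them. We expect the admissible multiplicities to be those of the isoparametric submanifolds of Hilbert space \cite{Ter89}.

Our results concern scalar functions of a free system with a positive probability measure. They do not cover reductions with internal degrees of freedom, such as that of Kazhdan, Kostant and Sternberg \cite{KKS78} and its quantum versions, which do reach other couplings. Nor do they cover the deformed operators with $\theta>0$, which have negative masses and a complex weight. Positivity enters our proof through the Cauchy-Schwarz inequality in Lemma \ref{Lem:jets}. Since the Hermitian product of \cite{AHL19} is positive semi-definite despite its complex weight, it is natural to ask whether it can support a similar characterisation of the deformed root systems.

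\end{document}
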